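\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{fact}{Fact}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\nsd}{\chi'_{\Sigma}}

\title{The Neighbour Sum Distinguishing Conjecture for Subcubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    A conjecture of Flandrin, Marczyk, Przyby\l o, Sacl\'e and Wo\'zniak asserts
    that every connected graph of maximum degree~$\Delta$, other than~$K_2$
    and~$C_5$, has a proper edge-colouring with the integers $1,\dotsc,\Delta+2$
    in which adjacent vertices have different sums of incident colours. We prove
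    the case $\Delta=3$: five colours suffice for every subcubic graph without
    isolated edges. The previous bound was six, and five is best possible. We
    reserve the colour~$3$ for a matching chosen by a depth-first search, and
    handle the four other colours greedily by viewing them as the Klein
    four-group. No computer is needed.
\end{abstract}

\maketitle

\section{Introduction}
In 2002, Zhang, Liu and Wang~\cite{ZLW02} asked how many colours a proper
edge-colouring needs if adjacent vertices must see different sets of colours.
Two years later, Karo\'nski, \L uczak and Thomason~\cite{KLT04} proposed to tell
adjacent vertices apart by adding up weights placed on the edges. This led to the
1--2--3 conjecture, now a theorem of Keusch~\cite{Keu24}. Flandrin, Marczyk,
Przyby\l o, Sacl\'e and Wo\'zniak~\cite{FMP13} combined the two problems, and
predicted that one colour more than in Vizing's theorem is enough.

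Graphs are finite and simple, and a graph is \emph{subcubic} if its maximum degree
is at most~$3$. Given a proper edge-colouring
$\varphi\colon E(G)\to\{1,\dotsc,k\}$ of a graph~$G$, let~$\sigma(v)$ be the sum of
the colours of the edges incident to the vertex~$v$. The colouring is
\emph{neighbour sum distinguishing} if $\sigma(u)\neq\sigma(v)$ for every
edge~$uv$. If~$G$ has no isolated edge, then such a colouring exists for some~$k$,
and the least possible value of~$k$ is denoted by~$\nsd(G)$.

\begin{conj}[Flandrin, Marczyk, Przyby\l o, Sacl\'e and Wo\'zniak, 2013]\label{conj-main}
If~$G$ is a connected graph with at least three vertices and $G\neq C_5$, then
$\nsd(G)\le\Delta(G)+2$.
\end{conj}

The conjecture was verified in~\cite{FMP13} for cycles, trees, complete graphs and
complete bipartite graphs. Much of the later progress concerns large degrees.
Przyby\l o~\cite{Prz15} proved that $\nsd(G)\le(1+o(1))\Delta(G)$, and Bonamy and
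Przyby\l o~\cite{BoPr17} showed that $\Delta(G)+1$ colours suffice for planar graphs
with $\Delta(G)\ge28$.

The first non-trivial value of the maximum degree is~$3$, and this case has
remained open. Flandrin \emph{et al.}~\cite{FMP13} obtained the upper bound~$8$ for
cubic graphs. Huo, Wang and Xu~\cite{HWX17} lowered it to~$6$ for all subcubic
graphs, which is, as far as we know, the best general bound to date. The conjectured
bound~$5$ was known under additional hypotheses, for instance when the maximum
average degree is less than~$5/2$~\cite{HWW17}.

\subsection{Sets and sums.}
If one only requires adjacent vertices to see different \emph{sets} of colours, then
five colours do suffice for subcubic graphs, by a theorem of Balister, Gy\H{o}ri,
Lehel and Schelp~\cite{BGLS07}. Sums bring two new difficulties. Different triples
may have the same sum, as $\{1,2,5\}$ and~$\{1,3,4\}$ do. In addition, vertices with
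different degrees are no longer automatically distinguished. We prove that these
difficulties cost no extra colour.

\begin{theorem}\label{thm-main}
Every subcubic graph~$G$ without isolated edges satisfies $\nsd(G)\le5$.
\end{theorem}

Theorem~\ref{thm-main} settles Conjecture~\ref{conj-main} for $\Delta(G)=3$, and it
contains the theorem of Balister \emph{et al.} just quoted. The bound is attained
by~$K_4$. Indeed, in a proper $4$-edge-colouring of~$K_4$ each vertex misses exactly
one colour and each colour is missed by an even number of vertices, so two vertices
see the same colours.

\begin{figure}[!ht]
\begin{center}
\begin{tikzpicture}[vertex/.style={circle,draw,inner sep=1pt,minimum size=18pt}]
\node[vertex] (p) at (0,2.6) {$8$};
\node[vertex] (q) at (2.6,2.6) {$6$};
\node[vertex] (r) at (2.6,0) {$10$};
\node[vertex] (s) at (0,0) {$12$};
\draw[thick] (p)--(q) node[midway,above] {$1$};
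\draw[thick] (q)--(r) node[midway,right] {$2$};
\draw[thick] (r)--(s) node[midway,below] {$5$};
\draw[thick] (s)--(p) node[midway,left] {$4$};
\draw[thick] (p)--(r) node[pos=.25,above] {$3$};
\draw[thick] (q)--(s) node[pos=.25,above] {$3$};
\end{tikzpicture}
\end{center}
\caption{A neighbour sum distinguishing colouring of~$K_4$, with the sums written in
the vertices.}\label{fig-k4}
\end{figure}

Some ingredients of the proof have been used before. Balister \emph{et
al.}~\cite{BGLS07} identify four of their five colours with the Klein four-group, so
that a suitable vertex-colouring with three colours determines an edge-colouring.
Pirot, Sereni and \v{S}krekovski~\cite{PSS20} give one colour to a perfect matching
and select some of its edges, joining different cycles of the complementary
$2$-factor, next to which the defects of these cycles are placed. We also use
rotations in the manner of P\'osa~\cite{Pos76}. Here the selected edges form a
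depth-first search tree. This allows each cycle to pass its defect to its parent,
and what remains at the root is absorbed by a single vertex with sum~$11$. The only
result we use without proof is Petersen's theorem~\cite{Pet91}: a connected cubic
graph with at most two bridges has a perfect matching.

\section{Proof of \texorpdfstring{Theorem~\ref{thm-main}}{Theorem 1.2}}

A \emph{solution} for a graph is a neighbour sum distinguishing colouring with
colours in $\{1,\dotsc,5\}$. We show that~$G$ has a solution by induction on its
number of edges. We may assume that~$G$ is connected and has at least three vertices.
The induction hypothesis is only used in the following two routine reductions.

Suppose that~$G$ has a vertex~$z$ of degree~$1$, with neighbour~$u$. The path on
three vertices has a solution, so we may assume that $G-z$ has at least three
vertices, and take a solution for~$G-z$. The colour of~$uz$ must avoid at most two
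colours present at~$u$, and at most two values that would give~$u$ the sum of a
neighbour other than~$z$. Some colour remains. Since $\sigma(z)<\sigma(u)$, we obtain
a solution for~$G$.

Suppose next that~$G$ has two adjacent vertices~$z$ and~$z'$ of degree~$2$, and
let~$u$ and~$u'$ be their respective other neighbours. Contract~$zz'$ if $u\neq u'$,
delete it if $u=u'$, and take a solution for the resulting graph. In both cases the
edges~$uz$ and~$u'z'$ receive different colours, so $\sigma(z)\neq\sigma(z')$
whatever the colour of~$zz'$. This colour must avoid those of~$uz$ and~$u'z'$, one
value making $\sigma(z)=\sigma(u)$, and one value making $\sigma(z')=\sigma(u')$.
Again some colour remains.

Figure~\ref{fig-k4} gives a solution for~$K_4$. For~$K_{3,3}$, index the rows and
the columns of the matrix
\[
    \begin{pmatrix}1&2&3\\3&4&5\\5&1&2\end{pmatrix}
\]
by the two sides. This defines a proper edge-colouring with sums $6,12,8$ on one side
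and $9,7,10$ on the other. From now on, we therefore assume that~$G$ has minimum
degree at least~$2$, that no two vertices of degree~$2$ are adjacent, and that~$G$ is
neither~$K_4$ nor~$K_{3,3}$. Unless another graph is specified, degrees are taken
in~$G$.

\bigskip
A \emph{frame} is a connected spanning subgraph~$F$ of~$G$ such that
$M\coloneqq E(G)\setminus E(F)$ is a matching. If $uv\in M$, then~$u$ is the
\emph{mate} of~$v$. A vertex is a \emph{tip}, a \emph{plain} vertex or a \emph{fork}
according as its degree in~$F$ is~$1$, $2$ or~$3$. A fork has no mate, and a plain
vertex has a mate if and only if it has degree~$3$. A tip has a mate and has
degree~$2$, so both its neighbours have degree~$3$.

We shall give the colour~$3$ to the edges of~$M$ and colour~$F$ properly with
$\{1,2,4,5\}$. Such a colouring is \emph{adapted} to~$F$. Let $\Gamma=\{0,a,b,c\}$ be
the Klein four-group. Its operation is written~$\oplus$, while~$+$ always denotes the
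addition of integers. We identify the colours $1,2,5,4$ with $0,a,b,c$, in this
order. The six pairs of colours then behave as follows.
\begin{equation}\label{eq-table}
\begin{array}{c|cccccc}
\{p,q\}&\{1,2\}&\{4,5\}&\{1,5\}&\{2,4\}&\{1,4\}&\{2,5\}\\\hline
p+q&3&9&6&6&5&7\\
p\oplus q&a&a&b&b&c&c
\end{array}
\end{equation}
In particular, the value of $p+q$ determines that of $p\oplus q$.

A \emph{typing} of~$F$ assigns a \emph{type} $\tau(v,e)\in\{a,b,c\}$ to each pair
formed by a vertex~$v$ that is not a tip and an edge~$e$ of~$G$ incident to~$v$,
subject to two conditions. If~$v$ is plain, then~$\tau(v,e)$ does not depend on~$e$,
and we also write it~$\tau(v)$. If~$v$ is a fork, then its three types are distinct.

Every adapted colouring \emph{induces} a typing. At a plain vertex whose two edges
in~$F$ have colours~$p$ and~$q$, the type is $p\oplus q$. At a fork~$v$, we set
$\tau(v,e)\coloneqq p\oplus q$, where~$p$ and~$q$ are the colours of the two edges
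at~$v$ other than~$e$.

Given a typing, an edge~$e$ of~$G$ is \emph{bad} if its end-vertices can be named~$u$
and~$v$ so that one of the following holds:
\begin{itemize}
\item[(B1)] $u$ and~$v$ are both forks, or both plain of degree~$3$, and
    $\tau(u,e)=\tau(v,e)$;
\item[(B2)] $u$ and~$v$ are plain, of degrees~$3$ and~$2$ respectively, and
    $\tau(u)\oplus\tau(v)=c$;
\item[(B3)] $u$ is a fork, $v$ is plain and $\tau(u,e)=\tau(v)=c$;
\item[(B4)] $u$ is a fork, $v$ is a tip and $\tau(u,e)=a$;
\item[(B5)] $u$ is plain, $v$ is a tip, $e\in M$ and $\tau(u)=c$.
\end{itemize}

\begin{fact}\label{fact-bad}
If an adapted colouring gives the same sum to the two end-vertices of an edge~$e$,
then~$e$ is bad for the induced typing.
\end{fact}
\begin{proof}
Write $e=uv$. The edges at~$u$ other than~$e$ have the same sum of colours as the
edges at~$v$ other than~$e$.

If~$u$ and~$v$ are forks, or if they are plain and $e\in M$, then~(B1) holds
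by~\eqref{eq-table}. Suppose that they are plain and $e\in E(F)$. Let~$p$ and~$q$ be
the colours of the other edges of~$F$ at~$u$ and~$v$, respectively, so that
$\tau(u)\oplus\tau(v)=p\oplus q$. We may assume that~$u$ has degree~$3$. If~$v$ has
degree~$3$, then $p=q$ and~(B1) holds. If~$v$ has degree~$2$, then $q=p+3$, so
$\{p,q\}$ is~$\{1,4\}$ or~$\{2,5\}$, and~(B2) holds.

Suppose that~$u$ is a fork and~$v$ is plain, so $e\in E(F)$. Let~$p$ and~$q$ be the
colours of the other edges at~$u$, and let~$x$ be the colour of the other edge of~$F$
at~$v$. Then $p+q\in\{x,x+3\}$. By~\eqref{eq-table}, either $\{p,q\}=\{1,4\}$ and
$x\in\{2,5\}$, or $\{p,q\}=\{2,5\}$ and $x=4$. The colour of~$e$ is the only element
of $\{1,2,4,5\}\setminus\{p,q,x\}$, and~(B3) follows.

Finally, suppose that~$v$ is a tip, so~$u$ has degree~$3$. If $e\in E(F)$, then the
two other colours at~$u$ add up to~$3$. They are thus~$1$ and~$2$, so~$u$ is a fork
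and~(B4) holds. If $e\in M$, then~$u$ is plain and the two other colours at~$u$ add
up to an element of $\{1,2,4,5\}$. They are thus~$1$ and~$4$, and~(B5) holds.
\end{proof}

Let~$C$ be a cycle of~$F$ and $v\in V(C)$. Given a typing, the \emph{weight} of~$v$
on~$C$ is~$\tau(v)$ if~$v$ is plain. If~$v$ is a fork, its weight is~$\tau(v,e)$,
where~$e$ is the edge at~$v$ that is not in~$C$. The cycle~$C$ is \emph{balanced} if
the weights of its vertices add up to~$0$ in~$\Gamma$. The next fact reduces our task
to finding a typing.

\begin{fact}\label{fact-typing}
Suppose that a frame~$F$ has a typing for which every cycle of~$F$ is balanced.
Suppose also that either no edge is bad, or there is a fork~$r$ such that every bad
edge joins~$r$ to a vertex that is not a fork. Then~$G$ has a solution.
\end{fact}
\begin{proof}
For each vertex~$v$, we define an injective map~$\varphi_v$ from the edges of~$F$
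at~$v$ to~$\Gamma$. If~$v$ is a tip, then~$\varphi_v$ is arbitrary. If~$v$ is plain,
then~$\varphi_v$ takes the values~$0$ and~$\tau(v)$. If~$v$ is a fork, then
$\varphi_v(e)\coloneqq\tau(v,e)$. Since $a\oplus b\oplus c=0$, each of these local
colourings induces the prescribed types at~$v$. This remains true after adding a
constant to~$\varphi_v$.

Working along a spanning tree of~$F$, we add constants so that
$\varphi_u(uv)=\varphi_v(uv)$ for every edge~$uv$ of the tree. Let~$uv$ be any other
edge of~$F$ and let~$C$ be its fundamental cycle. The weight of a vertex~$w$ on~$C$
is the sum in~$\Gamma$ of the values of~$\varphi_w$ on the two edges of~$C$ at~$w$.
The weights on~$C$ therefore add up to $\varphi_u(uv)\oplus\varphi_v(uv)$, which
is~$0$ because~$C$ is balanced. So the maps~$\varphi_v$ agree on every edge, and they
define an adapted colouring that induces the given typing.

If no edge is bad, then this colouring is a solution by Fact~\ref{fact-bad}.
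Otherwise, we add one element of~$\Gamma$ to all the colours on~$F$ so that the
colours at~$r$ become~$2$, $4$ and~$5$. The typing is unchanged and $\sigma(r)=11$. A
vertex of degree~$2$ has sum at most~$9$. A plain vertex of degree~$3$ cannot have
sum~$11$, since no pair in~\eqref{eq-table} adds up to~$8$. Hence the end-vertices of
each bad edge have different sums, and Fact~\ref{fact-bad} deals with the other
edges.
\end{proof}

We now describe the frames that we are able to type. A \emph{theta} consists of two
vertices, its \emph{poles}, joined by three internally disjoint paths. A frame~$F$ is
\begin{itemize}
\item a \emph{cactus frame} if its cycles are pairwise vertex-disjoint and some
    vertex that is not a fork lies on no cycle of~$F$;
\item a \emph{theta frame} if it contains a theta~$\Theta$ such that all neighbours
    of the poles are plain, and the cycles of~$F$ not contained in~$\Theta$ are
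    vertex-disjoint from~$\Theta$ and from each other.
\end{itemize}
In a theta frame, a cycle is \emph{ordinary} if it is not contained in~$\Theta$. In a
cactus frame, all cycles are ordinary. A cycle of~$F$ is \emph{pendant} if it
contains exactly one fork. Pendant cycles are ordinary, and we write them
$vw_1\dotso w_t$, where~$v$ is the fork and $t\ge2$.

Given an ordering $C_1,\dotsc,C_m$ of the pendant cycles, a vertex of~$C_i$ is
\emph{free} unless it has a mate that is a tip or lies on one of
$C_1,\dotsc,C_{i-1}$. A frame is \emph{good} if it has the following properties:
\begin{itemize}
\item[(G1)] it is a cactus frame or a theta frame;
\item[(G2)] no edge of an ordinary cycle joins two forks; and
\item[(G3)] the pendant cycles can be ordered, and each of them can be written
    $C=vw_1\dotso w_t$, so that either
    \begin{itemize}
    \item[(i)] $w_1$ is free and has no mate on~$C$, or
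    \item[(ii)] $w_1$ is the mate of a tip and~$w_2$ is free.
    \end{itemize}
\end{itemize}

When~$G$ is cubic and bridgeless, our construction of a good frame starts from the
subgraph provided by the next fact. A \emph{dumbbell} consists of two
vertex-disjoint cycles joined by a path, its \emph{handle}, whose inner vertices lie
on neither cycle.

\begin{fact}\label{fact-seed}
If~$G$ is cubic and bridgeless, then it has a matching~$M_0$ that covers all
vertices except two, $r$ and~$r'$, such that the component~$B$ of $G-M_0$
containing~$r$ and~$r'$ satisfies one of the following.
\begin{itemize}
\item[($\alpha$)] $B$ is a theta, its poles~$r$ and~$r'$ are not adjacent, and~$M_0$
    matches each neighbour of a pole to a vertex of~$B$.
\item[($\beta$)] $B$ is a dumbbell, and~$M_0$ matches the two neighbours of~$r$ on
    its cycle, and the two neighbours of~$r'$ on its cycle, to inner vertices of the
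    handle.
\end{itemize}
\end{fact}
\begin{proof}
Consider the spanning subgraphs~$F_0$ of~$G$ with two vertices~$r$ and~$r'$ of
degree~$3$ and all other vertices of degree~$2$. By Petersen's theorem, one is
obtained by adding an edge to a $2$-factor. The set
$M_0\coloneqq E(G)\setminus E(F_0)$ is a matching that misses exactly~$r$ and~$r'$.
By parity, these two vertices lie in the same component~$B$ of~$F_0$, which is a
theta or a dumbbell. We choose~$F_0$ with~$\abs{V(B)}$ maximum. Subject to this, we
take~$B$ to be a theta if possible, and otherwise a dumbbell with a longest possible
handle.

Let~$rw$ be an edge lying on a cycle of~$B$, with $w\neq r'$, and let $ww'\in M_0$.
Then $w'\notin\{r,r'\}$, and $F_0-rw+ww'$ is again one of the subgraphs considered,
its vertices of degree~$3$ being~$w'$ and~$r'$. Since $B-rw$ is connected, the
maximality of~$\abs{V(B)}$ shows that $w'\in V(B)$. The same holds with the roles
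of~$r$ and~$r'$ exchanged. This proves~($\alpha$) if~$B$ is a theta with non-adjacent
poles.

Suppose that~$B$ is a dumbbell. If~$w'$ lies on the cycle through~$r'$, then
$B-rw+ww'$ is a theta. If~$w'$ lies on the cycle through~$r$, then $B-rw+ww'$ is a
dumbbell with a longer handle. Both contradict our choice, so~$w'$ is an inner vertex
of the handle. By symmetry, ($\beta$) holds.

We are left with the case where~$B$ is a theta and~$rr'$ is one of its three paths.
Then $F_0-rr'$ is a $2$-factor, in which~$V(B)$ is the vertex set of a cycle. No edge
of~$G$ leaves~$V(B)$, since adding it to this $2$-factor would contradict the
maximality of~$\abs{V(B)}$. So~$G$ is Hamiltonian. It is now enough to find a
spanning theta with non-adjacent poles, as such a theta satisfies~($\alpha$).

Let $H=v_0\dotso v_{n-1}$ be a Hamilton cycle, with indices modulo~$n$. Define
$\ell(i)\in\{2,\dotsc,n-2\}$ so that $v_iv_{i+\ell(i)}$ is the chord at~$v_i$.
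If~$\ell$ is not constant, then we may assume that $\ell(1)>\ell(0)$. Set
$p\coloneqq\ell(0)$ and $q\coloneqq1+\ell(1)$, so that $p\ge2$ and $p+2\le q\le n-1$.
The three paths
\[
    v_pv_{p+1}\dotso v_q,\qquad v_pv_{p-1}\dotso v_1v_q
    \qquad\text{and}\qquad v_pv_0v_{n-1}\dotso v_q
\]
all have length at least~$2$, and they form the required theta. If~$\ell$ is
constant, then its value is $k\coloneqq n/2$, and $k\ge4$ because~$G$ is
neither~$K_4$ nor~$K_{3,3}$. In this case we use instead the Hamilton cycle
$v_1v_2\dotso v_kv_0v_{2k-1}\dotso v_{k+1}$. Its chord~$v_2v_{k+2}$ joins two
vertices at distance $3\neq k$ along it, so the previous case applies.
\end{proof}

\begin{fact}\label{fact-frame}
The graph~$G$ has a good frame.
\end{fact}
\begin{proof}
We shall specify a matching~$M_0$, a spanning subgraph~$F_0$ of $G-M_0$ and a
component~$B$ of~$F_0$, such that every other component of~$F_0$ is a cycle or a
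path, possibly with only one vertex. We then contract each component of~$F_0$ to a
vertex of a multi-graph whose edges are the edges of~$G$ between different
components. Let~$T$ be a depth-first search tree of this multi-graph, rooted at~$B$,
and set $F\coloneqq F_0+E(T)$. The graph~$F$ is connected and has the same cycles
as~$F_0$. It is a frame provided that~$T$ contains all the edges outside
$E(F_0)\cup M_0$. Our first aim is to obtain in this way a frame that satisfies~(G1)
and the following properties:
\begin{enumerate}
\item no edge of~$G$ joins two different pendant cycles lying outside~$B$;
\item no two consecutive vertices of a cycle of~$F$ are both mates of tips; and
\item for each pendant cycle $vw_1\dotso w_t$ contained in~$B$, the vertex~$w_1$ has
    a mate that is plain and lies on no cycle of~$F$.
\end{enumerate}
Property~(1) comes from the search. A pendant cycle outside~$B$ is a leaf of~$T$
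other than the root, and every edge of the multi-graph being searched joins a vertex
to one of its ancestors in~$T$.

Suppose first that~$G$ is cubic and bridgeless. Take~$M_0$ and~$B$ from
Fact~\ref{fact-seed} and set $F_0\coloneqq G-M_0$. Then~$F$ is a frame without tips,
so~(2) holds. The edges of~$M_0$ with both end-vertices in~$B$ are not in~$T$, and
hence their end-vertices are plain. In case~($\alpha$), it follows that~$F$ is a
theta frame with $\Theta=B$, and~(3) is void. In case~($\beta$), it follows that~$F$
is a cactus frame satisfying~(3).

Suppose now that~$G$ has a bridge or a vertex of degree~$2$. Let~$G'$ be obtained
from~$G$ by deleting all bridges. The degrees in~$G'$ belong to $\{0,2,3\}$, and~$G'$
has an edge because~$G$ has a cycle. Each component of~$G'$ with an edge contains a
vertex of degree~$2$ in~$G'$, since otherwise it would be the whole of~$G$. Take two
copies of such a component and join the two copies of each vertex of degree~$2$. The
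result is a connected cubic graph with at most one bridge, so it has a perfect
matching. Restricting these matchings to one copy of each component, we see that~$G'$
has a matching covering all its vertices of degree~$3$. Let~$M_1$ be such a matching
of minimum size. We define~$M_0$ and~$F_0$, together with an edge $zy\in M_0$ such
that~$z$ has degree~$2$ in~$G'$.

If~$M_1$ contains such an edge~$zy$, then we set $M_0\coloneqq M_1$ and
$F_0\coloneqq G'-M_0$. Otherwise, each component of $G'-M_1$ is a cycle or a single
vertex. We then choose any vertex~$z$ of degree~$2$ in~$G'$ and a neighbour~$y$
of~$z$ in~$G'$, and distinguish two cases.
\begin{itemize}
\item If~$y$ is not covered by~$M_1$, then we set $M_0\coloneqq M_1\cup\{zy\}$ and
    $F_0\coloneqq G'-M_0$.
\item If $yy'\in M_1$, then we set $M_0\coloneqq(M_1\setminus\{yy'\})\cup\{zy\}$.
    Whether or not~$y'$ and~$z$ lie on the same cycle of $G'-M_1$, the component of
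    $G'-M_0$ containing~$z$ consists of a cycle through~$y'$ and a path from~$z$
    to~$y'$ that meets the cycle only at~$y'$. Let~$f$ be the last edge of this path.
    We set $F_0\coloneqq G'-M_0-f$, and we require the search to begin with the
    edge~$f$.
\end{itemize}
In all cases the component of~$F_0$ containing~$z$ is a path, and we take it as~$B$.
We run the search without the edge~$zy$. This is possible because~$zy$ is not a
bridge of~$G$, and it does not affect~(1) because $z\in V(B)$. The tree~$T$ contains
every bridge of~$G$, as well as~$f$ if it is defined, so~$F$ is a frame. The
vertex~$z$ is not a fork and lies on no cycle of~$F$. Hence~$F$ is a cactus frame,
and~(3) is void.

To check~(2), suppose that two consecutive vertices~$w$ and~$w'$ of a cycle of~$F$
are mates of tips. If $M_0=M_1$, then replacing the two edges of~$M_1$ at~$w$
and~$w'$ by~$ww'$ contradicts the minimality of~$M_1$. If $M_0\neq M_1$, then every
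tip belongs to~$\{z,y\}$. Since tips are not adjacent, there is at most one tip,
which is again a contradiction.

We thus have a frame satisfying~(G1) and (1)--(3), and we finish with two operations.
Suppose that $vw_1\dotso w_t$ is a pendant cycle outside~$B$ and that $w_1w_j\in M$
for some~$j$. We replace~$F$ by $F-vw_1+w_1w_j$, which is a frame because~$v$ had no
mate. The pendant cycle is replaced by the shorter pendant cycle
$w_jw_1\dotso w_{j-1}$. The other cycles, the tips and the mates of the tips are
unchanged, and only~$v$ and~$w_j$ change their degree in~$F$. So~(G1) and (1)--(3)
still hold. We repeat this operation for as long as possible.

Next, as long as some edge of an ordinary cycle joins two forks, we move this edge
from~$F$ to~$M$. The result is a frame in which one non-pendant cycle has
disappeared. The other cycles are unchanged, and so are the degrees in~$F$ and the
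mates of their vertices. No tip is created. Hence~(G1) and (1)--(3) are preserved,
and in the end~(G2) holds too.

Finally, order the pendant cycles so that those outside~$B$ come first. Those
inside~$B$ satisfy~(i) by~(3). Let $vw_1\dotso w_t$ be a pendant cycle outside~$B$.
If~$w_1$ is the mate of a tip, then~(ii) holds by~(1) and~(2). If not, then~(i) holds
by~(1), because the first operation no longer applies. This proves~(G3).
\end{proof}

Let~$F$ be a good frame. It remains to construct a typing to which
Fact~\ref{fact-typing} applies. The \emph{nodes} of~$F$ are its ordinary cycles, its
vertices that lie on no cycle, and~$\Theta$ if~$F$ is a theta frame. Contracting the
nodes turns~$F$ into a tree, whose edges are the bridges of~$F$. We root this tree as
follows.

If~$F$ is a theta frame, then the root is the node~$\Theta$. If~$F$ is a cactus
frame, then the root is a bridge~$\rho$ of~$F$ whose end-vertices have different
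degrees in~$F$. Such a bridge exists. If there is a tip, we take its edge in~$F$. If
there is none, then some plain vertex lies on no cycle of~$F$. Walking in~$F$ from
this vertex until we meet a fork, we only traverse bridges, and we take the last one.

The \emph{exit} of a node other than~$\Theta$ is the bridge by which one leaves it
towards the root. In a cactus frame, $\rho$ is the exit of both nodes incident to it.
We treat the nodes one at a time, starting with the pendant cycles in the order given
by~(G3), and continuing with the other nodes by non-increasing distance from the
root. Since pendant cycles are leaves of the tree, each bridge at the current node,
apart from its exit, leads to a node that has already been treated.

When a type~$\tau(v,e)$ is about to be chosen, where $e=uv$, we say that~$e$
\emph{forbids} a value if~$u$ is a tip or~$\tau(u,e)$ is already fixed, and this
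value would make~$e$ bad. By (B1)--(B5),
\[
    \textit{each edge forbids at most one value.}
\]
We shall avoid all forbidden values, except possibly those forbidden by~$\rho$ and by
the edges at one pole of~$\Theta$. As a result, no other edge will be bad.

Observe first that if~$v$ is not a tip and~$g$ is an edge at~$v$, then the types
at~$v$ can be chosen to avoid the values forbidden by the edges other than~$g$.
Indeed, there are at most two such edges. If~$v$ is plain, then one of the three
types remains. If~$v$ is a fork with edges~$e$, $e'$ and~$g$, then we
choose~$\tau(v,e)$ avoiding one value, choose~$\tau(v,e')$ avoiding~$\tau(v,e)$ and
one more value, and give the last type to~$g$. We call this \emph{typing~$v$
towards~$g$}. A node that is a single vertex is typed towards its exit, unless it is
a tip, in which case there is nothing to do.

\bigskip
Let the current node be an ordinary cycle $C=vw_1\dotso w_t$, where~$v$ is the fork
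incident to the exit~$g$ of~$C$. By~(G2), both neighbours on~$C$ of each fork of~$C$
are plain. We claim that the weights of $w_1,\dotsc,w_t$ on~$C$ can be chosen,
avoiding forbidden values, so that
\begin{itemize}
\item[(W1)] each fork of~$C$ has a neighbour on~$C$ whose type is not~$c$; and
\item[(W2)] the sum~$s$ of these~$t$ weights in~$\Gamma$ is not~$0$.
\end{itemize}
Granting this, we set $\tau(v,g)\coloneqq s$, which makes~$C$ balanced. Unless
$g=\rho$, the other end-vertex of~$g$ is not a tip and has not been treated, so~$g$
forbids nothing. Each fork of~$C$ now has two types left for its two edges in~$C$.
By~(W1), at most one of these edges leads to a vertex of type~$c$, and we give that
edge a type other than~$c$. Thus~(B3) does not occur on~$C$, and the treatment of~$C$
is complete.

We prove the claim in three cases. Suppose first that~$C$ is not pendant. We type the
plain vertices in the order in which they appear in $w_1,\dotsc,w_t$. Each of them
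avoids the value forbidden by its edge in~$M$, if any. If its predecessor on~$C$ is
plain, then it also avoids the value forbidden by the edge to this predecessor. If
its predecessor is a fork, then it avoids~$c$ instead. At most two values are
excluded each time, and~(W1) holds. For each fork $u\neq v$ of~$C$, the weight of~$u$
is restricted only by the bridge at~$u$, so at least two values are available. There
is at least one such fork, and hence we can ensure~(W2).

Suppose next that~$C$ is pendant and satisfies~(i). We apply the same rule in the
order $w_t,\dotsc,w_2$. In particular $\tau(w_t)\neq c$, which gives~(W1). So far,
types have been assigned only on~$C$ and on earlier pendant cycles. By~(i), the
edge~$w_1w_2$ is therefore the only one that can forbid a value of~$\tau(w_1)$. Two
values remain, and one of them gives~(W2).

Suppose finally that~$C$ is pendant and satisfies~(ii). Since~$w_2$ is free, we can
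start by setting $\tau(w_2)\coloneqq c$. We then type $w_3,\dotsc,w_t$ in this order,
each towards the next edge of~$C$. The vertex~$w_1$ has degree~$3$, and its edge
in~$M$ forbids~$c$, by~(B5). The edge~$w_1w_2$ forbids~$c$ if~$w_2$ has degree~$3$,
by~(B1), and it forbids nothing if~$w_2$ has degree~$2$, by~(B2). So both~$a$ and~$b$
are available for~$\tau(w_1)$. Either choice gives~(W1), and one of them gives~(W2).
This proves the claim.

If~$F$ is a cactus frame, then all nodes have now been dealt with. Every cycle is
balanced and only~$\rho$ can be bad. The edge~$\rho$ belongs to~$F$ and its
end-vertices have different degrees in~$F$. So if it is bad, then~(B3) or~(B4) holds,
and~$\rho$ joins a fork to a vertex that is not a fork. Hence
Fact~\ref{fact-typing} yields a solution.

\bigskip
If~$F$ is a theta frame, then the last node is~$\Theta$. Let~$r$ and~$r'$ be its
poles, and let $P_1$, $P_2$ and~$P_3$ be its three paths, directed from~$r'$ to~$r$.
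Each of them has an inner vertex, since the neighbours of the poles are plain. On
each path, we give the first inner vertex a type that differs from~$c$ and is not
forbidden by its edge in~$M$. We then type the other inner vertices in order, each
towards the next edge of the path. An inner vertex of~$P_i$ has the same weight on
the two cycles containing~$P_i$. Let $s_i\in\Gamma$ be the sum of these weights over
all inner vertices of~$P_i$.

There are distinct elements $x_1,x_2,x_3$ of~$\Gamma$ such that the three elements
$y_i\coloneqq x_i\oplus s_i$ are also distinct. Indeed, if two of the~$s_i$ are
equal, say $s_1=s_2$, then we take $x_3\coloneqq0$ and choose distinct
elements~$x_1$ and~$x_2$ outside $\{0,s_1\oplus s_3\}$. If the~$s_i$ are distinct,
then we take $x_i\coloneqq\pi(s_i)$, where~$\pi$ fixes~$0$ and permutes $a,b,c$
cyclically. This gives $y_i=\pi^2(s_i)$.

For $\{i,j,k\}=\{1,2,3\}$, we give the first edge of~$P_i$ the type $x_j\oplus x_k$
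at~$r'$, and the last edge of~$P_i$ the type $y_j\oplus y_k$ at~$r$. At each pole,
the three values are distinct and non-zero. The weights on the cycle $P_j\cup P_k$
add up to
\[
    (x_j\oplus x_k)\oplus(y_j\oplus y_k)\oplus s_j\oplus s_k=0,
\]
so all cycles of~$F$ are balanced. No edge at~$r'$ is bad, because the neighbours
of~$r'$ are plain and their types differ from~$c$. Consequently, every bad edge
joins~$r$ to a plain vertex. Fact~\ref{fact-typing} yields a solution, and
Theorem~\ref{thm-main} is proved.\qed

\section{Further work}
Our argument does not settle Conjecture~\ref{conj-main} for any maximum degree larger
than~$3$. When $\Delta=4$, it is natural to reserve two colours for a union of paths
and even cycles, and to keep the Klein four-group for the rest. A plain vertex may
then face three forbidden types, so the greedy step needs a further idea.

The proof also relies on the arithmetic of $\{1,\dotsc,5\}$, through
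Fact~\ref{fact-bad} and through the sum~$11$. Does Theorem~\ref{thm-main} hold for
every set of five positive real numbers? Does it even hold when each edge has its own
list of five positive real numbers? Lists of size seven are known to
suffice~\cite{HWW17}.

\end{document}
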